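\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\wW}{\widehat{W}_w^\Gamma}
\newcommand{\wP}{\widehat{P}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\og}{\overline{\Gamma}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
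\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The extended Eichler--Shimura isomorphism]{The extended Eichler--Shimura isomorphism
for subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\c{s}ol and Popa extended Haberland's formula to noncuspidal modular forms. They deduced that
the even and the odd period maps are isomorphisms on the whole space of modular forms whenever the
regularized Petersson product is nondegenerate, as it is for $\Gamma_1(N)$ in weight $k>2$. We
remove this hypothesis for every subgroup of index $\mu$ in the modular group, congruence or not,
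in all weights $k>e^{c\mu}$, with $c$ an effective absolute constant. In weight two we determine
the kernels of both maps for every congruence subgroup. For noncongruence subgroups of small
weight the problem contains an irrationality question. We show that Grothendieck's period
conjecture implies the isomorphism for every subgroup of finite index and every even $k\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a subgroup $\Gamma$ of finite index in $\Gamma_1=\SL_2(\Z)$ and an integer $k\ge2$, and put
$w=k-2$. Following Zagier's construction in level one \cite{Z91}, Pa\c{s}ol and Popa \cite{PP13}
attach to every $f\in M_k(\Gamma)$, cuspidal or not, an extended period polynomial $\hr_f$, lying
in a space $\wW$ of dimension $2\dim M_k(\Gamma)$. Their generalization of Haberland's formula
expresses the regularized Petersson product $(f,g)$ through $\hr_f$ and $\hr_g$. When $\Gamma$ is
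normalized by $\epsilon=\sm{-1}{0}{0}{1}$, they deduce that the even and odd parts of $\hr_f$ give
isomorphisms
\begin{equation}\label{ES}
\hr^{\,\pm}:M_k(\Gamma)\longrightarrow(\wW)^\pm,
\end{equation}
\emph{provided that} the Petersson product is nondegenerate on $M_k(\Gamma)$
\cite[Prop.~8.4]{PP13}. The product is in general indefinite on Eisenstein series, so this is a
real restriction. Our aim is to remove it where possible, and to describe the kernels of
\eqref{ES} in cases where it fails.

Nondegeneracy was proved by B\"ocherer and Chiera for $\Gamma_1(p)$ \cite{BC}, and by Pa\c{s}ol
and Popa for $\Gamma_1(N)$ and $k>2$ \cite{PP14}. In weight two, \cite{PP14} settles $\Gamma_0(N)$
for square free $N$, and $\Gamma_1(N)$ for certain $N$. Further Petersson products of congruence
Eisenstein series were computed by Tsuyumine \cite{Ts}. The method of \cite{PP14} rests on Hecke
eigenforms and Euler products, and we know of no earlier result for general noncongruence subgroups.

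We begin by showing, in Section~\ref{sec2}, that the radical $R_k(\Gamma)$ of the Petersson
product is the direct sum of the kernels of the two maps \eqref{ES}. In Section~\ref{sec3} we
evaluate the Petersson product of Eisenstein series for an arbitrary $\Gamma$, using the unfolding
method of \cite{Z81}. The answer is a multiple of $D(k)$, where $D(s)$ is the matrix Dirichlet
series occurring in the scattering matrix of $\Gamma$.

In Section~\ref{sec4} we treat congruence subgroups in all weights. We describe $R_2(\Gamma)$ for
every congruence subgroup (Theorem~\ref{thm_cong}), and we obtain the dimensions of both kernels
for $\Gamma_0(N)$ and $\Gamma_1(N)$, for all $N$. For these groups $\hr^{\,+}$ is an isomorphism
in weight two exactly when $N$ has at most one prime factor. For $\Gamma_0(18)$ neither map is
an isomorphism.

Our main unconditional result is Theorem~\ref{thm_large}. It states that there is an effective
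absolute constant $c_0$ such that, for \emph{every} $\Gamma$ whose image in $\mathrm{PSL}_2(\Z)$
has index $\mu$,
\[
R_k(\Gamma)=0\quad\text{for } k>e^{c_0\mu},\qquad\text{and}\qquad
\sum_{k\ge3}\frac{\dim R_k(\Gamma)}{k}\le c_0\,\mu .
\]
Thus the maps \eqref{ES} are isomorphisms in all but finitely many weights. In place of an Euler
product we use the integrality of the coefficients of $\det D(s)$, together with a lower bound for
this determinant which is uniform in $\Gamma$.

The statement one would most like is that $R_k(\Gamma)=0$ for all $\Gamma$ and all $k\ge3$. We do
not prove this unconditionally. An example in \S\ref{sec5.1} shows that, for each even $k$, it
implies that the zeros of an explicit real Fourier series, which does change sign, are irrational.
In Section~\ref{sec6} we prove it for all $\Gamma$ and all even $k\ge4$ \emph{assuming
Grothendieck's period conjecture} (Theorem~\ref{thm_per}). For groups containing $-1$ these are
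all the relevant weights $k>2$. The proof combines the refined Haberland formula with the unbounded
denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. For noncongruence subgroups,
small odd weights remain open even conditionally, and we do not treat weight two.

Only Theorem~\ref{thm_per} depends on a conjecture, and
Sections~\ref{sec2}--\ref{sec5} make no use of motives.

\section{Extended period polynomials and the radical}\label{sec2}

Here we set up notation, state the results of \cite{PP13} that we need, and identify the kernels of
the maps \eqref{ES}.

Let $S=\sm{0}{-1}{1}{0}$, $T=\sm{1}{1}{0}{1}$, $U=TS$, $\Gamma_{1\infty}=\{\pm T^n\}$, and write
$A'=\epsilon A\epsilon$ and $e(x)=e^{2\pi ix}$. A bar over a group denotes its image in
$\mathrm{PSL}_2(\Z)$. We put $\mu=[\og_1:\og]$, and sums over $A$ run through $\og\backslash\og_1$.
Let $\A=\A_k(\Gamma)$ be the space of functions $a:\Gamma\backslash\Gamma_1\to\C$ with
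$a(AT)=a(A)$ and $a(-A)=(-1)^ka(A)$, with the inner product
\[
[a,b]=\frac1\mu\sum_A a(A)\ov{b(A)} .
\]
It depends only on the parity of $k$. Its dimension $h\le\mu$ is the number of cusps (of regular
cusps, if $k$ is odd). For $f\in M_k(\Gamma)$ let $a_f\in\A$ send $A$ to the constant term of
$f|_kA$. Let $\F$ be the standard fundamental domain of $\Gamma_1$ in the upper half plane $\HH$,
and $\F_Y$ its part with $y\le Y$. The regularized Petersson product is
\[
(f,g)=\lim_{Y\to\infty}\Big(\frac1\mu\sum_A\int_{\F_Y}f|A\,\ov{g|A}\;y^w\,dx\,dy
-\frac{Y^{k-1}}{k-1}[a_f,a_g]\Big).
\]
Its radical $R_k(\Gamma)\subset M_k(\Gamma)$ contains no nonzero cusp form.

On functions $P:\Gamma\backslash\Gamma_1\to\C(X)$ with $P(-A)=(-1)^wP(A)$, the group $\og_1$ acts
by $P|\gamma\,(A)=P(A\gamma^{-1})|_{-w}\gamma$. Let $V_w^\Gamma$ consist of those $P$ whose values
are polynomials of degree at most $w$; it contains $\A$. Let $\wW$ consist of those $\wP$ with
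values in $\bigoplus_{i=-1}^{w+1}\C X^i$ which satisfy $\wP|(1+S)=\wP|(1+U+U^2)=0$. Each
$\wP\in\wW$ can be written uniquely as
\begin{equation}\label{dec}
\wP=P+P^0|(1-S),\qquad P\in V_w^\Gamma,\quad P^0(A)=(-1)^wa_{\wP}(A)\frac{X^{w+1}}{w+1},
\end{equation}
with $a_{\wP}\in\A$ \cite[\S8]{PP13}. The extended period polynomial of $f$ is
\[
\hr_f=\widetilde f\,|(1-S),\qquad
\widetilde f(A)(z)=\int_z^{i\infty}\big(f|A(t)-a_f(A)\big)(t-z)^w\,dt .
\]
If $\epsilon$ normalizes $\Gamma$, it acts on $\wW$ by $\wP|\epsilon\,(A)(X)=\wP(A')(-X)$. Its
eigenspaces are $(\wW)^\pm$, and $\hr_f^{\,\pm}$ are the components of $\hr_f$ in them.

\begin{theorem}[Pa\c{s}ol--Popa {\cite[\S8]{PP13}}]\label{thm_pp}
We have $\hr_f\in\wW$, $a_{\hr_f}=a_f$, and $\dim\wW=2\dim M_k(\Gamma)$. There is a nondegenerate
$(-1)^{w+1}$-symmetric bilinear form $\{\cdot,\cdot\}$ on $\wW$, defined over $\Q$, with the
following properties.

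\textup{(a)} For $b\in\A$ and $\wQ\in\wW$ we have $\{b|(1-S),\wQ\}=-\frac6\mu\sum_Ab(A)a_{\wQ}(A)$.

\textup{(b)} For $f,g\in M_k(\Gamma)$ we have $\{\hr_f,\ov{\hr_g}\}=6C_k\,(f,g)$, where
$C_k=-(2i)^{k-1}$, and $\{\hr_f,\hr_g\}=0$.

\textup{(c)} If $\epsilon$ normalizes $\Gamma$, then
$\{\wP|\epsilon,\wQ|\epsilon\}=(-1)^{w+1}\{\wP,\wQ\}$, and both $(\wW)^\pm$ have dimension
$\dim M_k(\Gamma)$.
\end{theorem}

\begin{prop}\label{p_rad}
Let $F=\hr(M_k(\Gamma))$.

\textup{(a)} The map $\hr$ is injective and sends $R_k(\Gamma)$ onto $F\cap\ov F$. In particular
$R_k(\Gamma)=0$ if and only if $\wW=F\oplus\ov F$.

\textup{(b)} If $\epsilon$ normalizes $\Gamma$, then $R_k(\Gamma)=\ker\hr^{\,+}\oplus\ker\hr^{\,-}$,
and
\[
\ker\hr^{\,\pm}=\{f\in R_k(\Gamma):\ a_f(A')=\pm(-1)^ka_f(A)\text{ for all }A\}.
\]
In particular both maps \eqref{ES} are isomorphisms if and only if $R_k(\Gamma)=0$.
\end{prop}

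\begin{proof}
(a) If $\hr_f=0$, then $a_f=0$ and $(f,f)=0$, so $f=0$. By Theorem~\ref{thm_pp}(b) the space $F$ is
isotropic. It has half the dimension of $\wW$, so $F^\perp=F$ and $\ov F{}^\perp=\ov F$. Finally,
$f\in R_k(\Gamma)$ means that $\hr_f\in\ov F{}^\perp$.

(b) Let $f^*(z)=\ov{f(-\ov z)}$. The substitution $t\mapsto-\ov t$ gives
$\ov{\hr_{f^*}}=(-1)^{w+1}\hr_f|\epsilon$, so $\ov F=F|\epsilon$. Hence $F\cap\ov F$ is stable under
$\epsilon$, and its eigenspaces are $F\cap(\wW)^\mp=\hr(\ker\hr^{\,\pm})$. Comparing the
coefficients of $X^{w+1}$ in $\hr_f|\epsilon=\mp\hr_f$ gives $a_f(A')=\pm(-1)^ka_f(A)$. This
condition singles out the summand, because $f\mapsto a_f$ is injective on $R_k(\Gamma)$.
\end{proof}

\section{Petersson products of Eisenstein series}\label{sec3}

In this section we identify $R_k(\Gamma)$ with the kernel of a special value of a Dirichlet series.

The value $a(A)$ of $a\in\A$ depends only on the first column of $A$. We therefore view $a$ as a
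$\Gamma$-invariant function on primitive column vectors in $\Z^2$, extended by zero to the other
vectors. For $c\ge1$ define operators on $\A$ by
\begin{equation}\label{Dc}
D_ca(A)=\frac1n\sum_{r\bmod nc}a\Big(A\binom rc\Big),\qquad D(s)=\sum_{c\ge1}D_c\,c^{-s},
\end{equation}
where $n\ge1$ is any integer such that the summand has period $nc$ in $r$. For the maximum norm we
have $\|D_c\|\le c$, so $D(s)$ converges for $\re s>2$. The operators are compatible with passage
to a subgroup of $\Gamma$, and they commute with left translation by $\Gamma_1$.

For an integer $\kappa\ge0$ with $\kappa\equiv k\pmod 2$, and $\kappa+2\re s>2$, let
\[
E_{a,\kappa}(z,s)=\sum_{B\in\Gamma_1/\Gamma_{1\infty}}a(B)\;y^s|_\kappa B^{-1}.
\]
Then
$E_{a,\kappa}|_\kappa A=\frac12\sum_{r,c}a\big(A\binom rc\big)(r-cz)^{-\kappa}|r-cz|^{-2s}y^s$.
Grouping the terms according to $c$, we find that the mean value of this function with respect
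to $x$ is
\begin{equation}\label{const}
a(A)\,y^s+\phi_\kappa(s)\,D(\kappa+2s)a(A)\,y^{1-\kappa-s},
\end{equation}
where
\[
\phi_\kappa(s)=\int_\R\frac{dt}{(t-i)^\kappa(t^2+1)^s}
=i^\kappa\pi\,2^{2-\kappa-2s}\frac{\Gamma(\kappa+2s-1)}{\Gamma(s)\Gamma(\kappa+s)} .
\]

For $k\ge3$, the series $E_a=E_{a,k}(\cdot,0)$ lies in $M_k(\Gamma)$ and has constant terms $a$. For
$k=2$, the residue theorem gives $[a_f,1]=0$ for all $f\in M_2(\Gamma)$. In that weight we assume
that $\Gamma$ is a congruence subgroup and that $[a,1]=0$. Then $D(s)a$ continues holomorphically
to $\re s>1$; this follows from Lemma~\ref{l_local} and Proposition~\ref{p_euler} below, which use
only the definition \eqref{Dc}. By Hecke \cite{He}, the nonconstant part of the Fourier expansion
of $E_{a,2}|A$ continues to $\re s>-1/2$, and is holomorphic in $z$ at $s=0$. Since $\phi_2(0)=0$,
we again obtain $E_a=E_{a,2}(\cdot,0)\in M_2(\Gamma)$ with constant terms $a$.

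\begin{theorem}\label{thm_eis}
Let $a\in\A$ and $g\in M_k(\Gamma)$. If $k=2$, assume that $\Gamma$ is a congruence subgroup and
that $[a,1]=0$. Then
\[
(E_a,g)=-\frac{i^k\pi}{2^{k-2}(k-1)}\,[D(k)a,a_g].
\]
Consequently $R_k(\Gamma)$ consists of those $E_a$ for which $D(k)a=0$.
\end{theorem}

\begin{proof}
Put
\[
\theta(z)=\frac1\mu\sum_Aa(A)\,\ov{g|A(z)}\,y^{k+s},\qquad
\Theta(z)=\frac1\mu\sum_AE_{a,k}(\cdot,s)|A(z)\;\ov{g|A(z)}\,y^k .
\]
The function $\theta$ has period $1$ and mean value $[a,a_g]y^{k+s}$, and
$\Theta(z)=\sum_{\gamma\in\Gamma_{1\infty}\backslash\Gamma_1}\theta(\gamma z)$. Let $\re s>1$ and
$Y>1$. As $g|A=O(y^{-k})$ for $y\to0$, the function $\theta$ is integrable over $0\le x\le1$,
$0<y\le Y$. For $z\in\F$ and $\gamma\notin\Gamma_{1\infty}$ we have $\im\gamma z\le1$, so unfolding
gives
\[
[a,a_g]\frac{Y^{k-1+s}}{k-1+s}=\int_{\F_Y}\Theta\,\frac{dx\,dy}{y^2}
+\int_Y^\infty\!\!\int_0^1(\Theta-\theta)\,\frac{dx\,dy}{y^2}.
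\]
By \eqref{const} the last integral equals
\[
\frac{\phi_k(s)}{s}\,[D(k+2s)a,a_g]\,Y^{-s}+\eta(Y,s),
\]
where $\eta$ comes from the product of the nonconstant parts of the two Fourier expansions, and
decays exponentially in $Y$. All terms are now holomorphic for $\re s>-1/2$. Setting $s=0$ and
letting $Y\to\infty$ gives the formula.

In particular the $E_a$ are orthogonal to the cusp forms. Every modular form is the sum of a cusp
form and some $E_a$, so the radical consists of those $E_a$ for which $D(k)a$ is orthogonal to all
$a_g$. For $k\ge3$ the $a_g$ fill $\A$. For $k=2$ they fill $1^\perp$, and this space contains
$D(2)a$, because $D(s)$ commutes with averaging over $\Gamma_1$.
\end{proof}

\begin{remark}
For $\Gamma=\Gamma_1$ we have $D(s)=\zeta(s-1)/\zeta(s)$, and the theorem is Zagier's formula for
the norm of the Eisenstein series \cite{Z81}.
\end{remark}

\section{Congruence subgroups}\label{sec4}

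We now compute the kernel of $D(k)$ for congruence subgroups. It is classical that their scattering
matrices are expressed by Dirichlet $L$-functions (see \cite{Hu}). The operators $J_p$ below are the
standard intertwining operators between principal series of $\SL_2(\Q_p)$. We need their exact
orders of vanishing, so we give the short computation.

Let $N=\prod p^{n_p}$. The space $\A_k(\Gamma(N))$ consists of the functions of parity $(-1)^k$ on
primitive vectors modulo $N$. For a character $\chi=\prod\chi_p$ modulo $N$, let $I_\chi$ be the
space of functions on these vectors with $a(\lambda v)=\chi(\lambda)a(v)$ for all units $\lambda$.
Then
\[
\A_k(\Gamma(N))=\bigoplus_{\chi(-1)=(-1)^k}I_\chi,\qquad I_\chi=\bigotimes_{p|N}I_{\chi_p}.
\]
We view the elements of $I_{\chi_p}$ as functions on $\Z_p^2$ vanishing on $p\Z_p^2$. If $\chi_p=1$
we write $I_{\chi_p}=\C\oplus\St_p$, where $\C$ stands for the functions constant on primitive
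vectors, and $\St_p$ for those of mean zero. For $|x|<1$ and $u\in\Z_p^2$ primitive, choose $u'$
with $\det(u,u')=1$ and set
\[
J_p(x)a(u)=\sum_{j\ge0}x^j\int_{\Z_p}a(tu+p^ju')\,dt .
\]
This is independent of $u'$. The operator $J_p(x)$ commutes with $\SL_2(\Z_p)$ and maps
$I_{\chi_p}$ to $I_{\ov\chi_p}$.

\begin{lemma}\label{l_local}
\textup{(a)} If $\chi_p\ne1$, then $J_p(x)$ is injective for $0<|x|<1$.

\textup{(b)} If $\chi_p=1$, then $J_p(x)$ acts on $\C$ by $\frac{1-x/p}{1-x}$. On $\St_p$ it is
$px-1$ times an operator which is holomorphic and invertible for $0<|x|<1$.
\end{lemma}

\begin{proof}
The action on constants is $1+(1-1/p)\sum_{j\ge1}x^j$, as claimed. The orthogonal complement of the
constants is the sum over $m\ge1$ of the spaces of functions which are defined modulo $p^m$ and are
orthogonal to all functions defined modulo $p^{m-1}$. This decomposition is obtained by averaging
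over principal congruence subgroups of $\SL_2(\Z_p)$, so $J_p(x)$ respects it. Let
$a\in I_{\chi_p}$ be a nonzero element of the $m$-th space, and put
\[
\widehat a(u)=\sum_{v\bmod p^m}a(v)\,e\big(\det(u,v)/p^m\big).
\]
Then $\widehat a$ vanishes on $p\Z_p^2$, and $\widehat a(\lambda u)=\ov\chi_p(\lambda)\widehat a(u)$
for units $\lambda$. Write $v=tu+ru'$, so that $\det(u,v)=r$. Fourier inversion in $r$ gives
\[
\int_{\Z_p}a(tu+ru')\,dt=p^{-2m}\,\widehat a(u)\,g(r),\qquad
g(r)=\sum_{\lambda\in(\Z/p^m)^\times}\ov\chi_p(\lambda)\,e(-\lambda r/p^m).
\]
Thus $J_p(x)a=p^{-2m}\big(\sum_jg(p^j)x^j\big)\widehat a$, and $a\mapsto\widehat a$ is injective.
If $\chi_p$ has conductor $p^f>1$, then $f\le m$, and the Gauss sum $g(p^j)$ is nonzero exactly for
$j=m-f$. If $\chi_p=1$, the $g(p^j)$ are Ramanujan sums, and
$\sum_jg(p^j)x^j=(px)^{m-1}(px-1)/(1-x)$.
\end{proof}

Put $\chi^{(p)}=\prod_{l\ne p}\chi_l$, and let $L(s,\chi)$ be the $L$-function of $\chi$ as a
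character modulo $N$.

\begin{prop}\label{p_euler}
On $I_\chi$ we have
\[
D(s)=\frac{L(s-1,\chi)}{L(s,\chi)}\bigotimes_{p|N}J_p\big(\chi^{(p)}(p)\,p^{1-s}\big).
\]
\end{prop}

\begin{proof}
Let $a=\prod_pa_p$, where for $p\nmid N$ we take $\chi_p=1$ and $a_p$ is the characteristic function
of the primitive vectors. If $u,u'$ are the columns of $A$, then \eqref{Dc} reads
$D_ca(A)=c\prod_p\int_{\Z_p}a_p(tu+cu')\,dt$. Let $c=\prod p^{j_p}$. Replacing $c$ by $p^{j_p}$ in
the integral at $p$ takes out the factor $\chi_p(c/p^{j_p})$, and the product of these factors is
$\prod_p\chi^{(p)}(p)^{j_p}$. So $D(s)a$ is the product over all $p$ of
$J_p(\chi^{(p)}(p)p^{1-s})a_p$. By Lemma~\ref{l_local}(b) the primes $p\nmid N$ contribute the
quotient of $L$-functions.
\end{proof}

Let $\Sigma_\chi$ be the set of $p|N$ with $\chi_p=1$ and $\chi^{(p)}(p)=1$. These are the primes
dividing $N$ at which the primitive character attached to $\chi$ takes the value $1$. For
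$\cS\subset\Sigma_\chi$, let $I_{\chi,\cS}\subset I_\chi$ be the tensor product of $\St_p$ for
$p\in\cS$, of $\C$ for $p\in\Sigma_\chi\setminus\cS$, and of $I_{\chi_p}$ for the other $p|N$. Put
$\delta_\chi=1$ if $\chi$ is principal, and $\delta_\chi=0$ otherwise.

\begin{theorem}\label{thm_cong}
Assume that $\Gamma$ contains $\Gamma(N)$.

\textup{(a)} If $k\ge3$, then $R_k(\Gamma)=0$.

\textup{(b)} The map $f\mapsto a_f$ identifies $R_2(\Gamma)$ with the space of $\Gamma$-invariants in
\[
\bigoplus_{\chi(-1)=1}\ \bigoplus_{\substack{\cS\subset\Sigma_\chi\\ |\cS|>\delta_\chi}}I_{\chi,\cS}.
\]
In particular $R_2(\Gamma)=0$ if $N$ is a prime power.
\end{theorem}

\begin{proof}
(a) The values $L(k-1,\chi)$ and $L(k,\chi)$ are finite and nonzero, and the argument of $J_p$ has
absolute value $p^{1-k}<1/p$. Hence $D(k):I_\chi\to I_{\ov\chi}$ is injective for every $\chi$, and
Theorem~\ref{thm_eis} applies.

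(b) The operator $D(s)$ maps $I_{\chi,\cS}$ to $I_{\ov\chi,\cS}$. At $s=2$ the quotient of
$L$-functions has order $-\delta_\chi$. Each $p\in\cS$ contributes the factor $p^{2-s}-1$, which has
a simple zero, and all other factors are injective at $s=2$. So on $I_{\chi,\cS}$ the operator
$D(s)$ is $(s-2)^{|\cS|-\delta_\chi}$ times an operator which is holomorphic and injective at
$s=2$. The only pole occurs on $I_{1,\emptyset}$, the constants, and the other summands make up
$1^\perp$. Now apply Theorem~\ref{thm_eis}. If $N$ is a prime power, then
$|\Sigma_\chi|=\delta_\chi$ for all $\chi$.
\end{proof}

\begin{remark}
Part (a) can also be deduced from \cite{PP14}, since $\Gamma(N)$ is conjugate to a group containing
$\Gamma_1(N^2)$.
\end{remark}

For an arbitrary $\Gamma$, let $\Gamma^c$ be the smallest congruence subgroup containing it, and put
$\A^c=\A_k(\Gamma^c)\subset\A$.

\begin{corollary}\label{c_closure}
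If $k\ge3$ and $f\in R_k(\Gamma)$, then $a_f$ is orthogonal to $\A^c$. In particular
$R_k(\Gamma)=0$ if $\Gamma$ and $\Gamma^c$ have the same number of cusps \textup{(}of regular cusps,
if $k$ is odd\textup{)}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_cong}(a), every element of $\A^c$ has the form $D(k)b$ with $b\in\A^c$. By
Theorem~\ref{thm_eis}, $[D(k)b,a_f]$ is a multiple of $(E_b,f)=0$.
\end{proof}

\subsection{The groups $\Gamma_0(N)$ and $\Gamma_1(N)$ in weight two}

For $\Gamma=\Gamma_1(N)$, let $\mathcal P^\pm$ be the set of pairs $(\psi,\varphi)$ of primitive
characters with $\psi(-1)=\varphi(-1)=\pm1$ whose conductors satisfy $c_\psi c_\varphi|N$. For
$\Gamma=\Gamma_0(N)$, require in addition that $\psi=\varphi$. Given a pair, let $\Sigma$ and
$\delta$ be those of the character $\psi\varphi$ modulo $N$. For $p|N$ put
$d_p=1+v_p(N/c_\psi c_\varphi)$, and let $e_p$ be $0$ if $p|c_\psi c_\varphi$ and $1$ otherwise.

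\begin{corollary}\label{c_two}
Let $k=2$, and let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$. Then
\[
\dim\ker\hr^{\,\pm}=\sum_{(\psi,\varphi)\in\mathcal P^\pm}\
\sum_{\substack{\cS\subset\Sigma\\|\cS|>\delta}}\ \prod_{p\in\cS}(d_p-e_p)
\prod_{p\in\Sigma\setminus\cS}e_p\prod_{p|N,\ p\notin\Sigma}d_p .
\]
If $N$ has at most one prime factor, both maps \eqref{ES} are isomorphisms. Otherwise $\hr^{\,+}$ is
not an isomorphism, and $\hr^{\,-}$ is one if and only if $\Sigma=\emptyset$ for every pair in
$\mathcal P^-$.
\end{corollary}

\begin{proof}
Let $n=n_p$. The $T$-orbits of primitive vectors $\binom rc$ modulo $p^n$ with $(c,p^n)=p^j$ are
indexed by $(r,c/p^j)\in(\Z/p^j)^\times\times(\Z/p^{n-j})^\times$. So the $T$-invariant functions
have a basis consisting of the functions $\psi_p(r)\varphi_p(c/p^j)$ supported on $(c,p^n)=p^j$,
where $v_p(c_\psi)\le j\le n-v_p(c_\varphi)$, and a trivial character is read as the constant $1$.
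For a fixed pair there are $d_p$ such functions. Their span contains the constants if $e_p=1$, and
is orthogonal to them otherwise.

The tensor product of these spans over $p|N$ lies in $I_{\psi\varphi}$. It is
$\Gamma_0(N)$-invariant exactly when $\psi=\varphi$, and $A\mapsto A'$ acts on it by $\varphi(-1)$.
The formula now follows from Theorem~\ref{thm_cong}(b) and Proposition~\ref{p_rad}(b).

Since $d_p>e_p$, a pair contributes exactly when $|\Sigma|>\delta$. This never happens if $N$ has at
most one prime factor. Otherwise it is equivalent to $\Sigma\ne\emptyset$, which holds for the
trivial pair.
\end{proof}

For $\Gamma_0(6)$ the kernels of $\hr^{\,+}$ and $\hr^{\,-}$ have dimensions $1$ and $0$, in
agreement with the direct computation in \cite[\S8.1]{PP13}. For $\Gamma_0(18)$ they have dimensions
$2$ and $1$.

\section{Arbitrary subgroups in large weight}\label{sec5}

In this section $\Gamma$ is any subgroup of finite index. All implied constants are absolute and
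effective.

\begin{theorem}\label{thm_large}
There is an effective absolute constant $c_0$ such that $R_k(\Gamma)=0$ for all $k>e^{c_0\mu}$, and
\[
\sum_{k\ge3}\frac{\dim R_k(\Gamma)}k\le c_0\,\mu .
\]
In particular, if $\epsilon$ normalizes $\Gamma$, both maps \eqref{ES} are isomorphisms for all
$k>e^{c_0\mu}$.
\end{theorem}

The two parities of $k$ can be treated separately, so we fix one, together with
$\kappa\in\{0,1\}$ of that parity, and we assume $h\ge1$. The main step is the next proposition. We
use a cut-off Laplacian as in Colin de Verdi\`ere \cite{CdV}, and we express the scattering matrix
through a Neumann-to-Dirichlet operator, as Levitin and Strohmaier do in \cite{LS}.

\begin{prop}\label{p_lower}
There is $\sigma\in[4,6]$ such that $|\det D(\sigma)|\ge e^{-O(\mu)}$.
\end{prop}

\begin{proof}
Consider functions $u$ on $\HH$, locally of Sobolev class $H^1$, such that
\[
u_A(z)=u(Az)\Big(\frac{cz+d}{|cz+d|}\Big)^{-\kappa},\qquad A=\sm{*}{*}{c}{d},
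\]
depends only on $\Gamma A$. Let $u^0(y)\in\A$ send $A$ to the mean value of $u_A(x+iy)$ with respect
to $x$. Put $u_A^*=u_A$ on $\F_2$ and $u^*_A=u_A-u^0(y)(A)$ on $\F\setminus\F_2$, and define
\begin{align*}
\|u\|^2&=\frac1\mu\sum_A\int_\F|u_A^*|^2\,\frac{dx\,dy}{y^2},\\
\mathfrak q(u)&=\frac1\mu\sum_A\int_\F
\Big(|\partial_yu_A^*|^2+\big|(\partial_x-\tfrac{i\kappa}{2y})u_A^*\big|^2\Big)dx\,dy,
\end{align*}
the derivatives being taken separately on the two parts of $\F$. We work modulo the functions with
$\|u\|=0$. Then $\mathfrak q$ is a closed nonnegative form on the space where both quantities are
finite.

\emph{Step 1: the spectrum of $\mathfrak q$ is discrete, with $O(\mu)$ eigenvalues $\le64$.}
By the minimax principle, the count can only increase if we drop the matching conditions between
the $\mu$ copies of $\F_2$ and the regions $y>2$. Each copy of the fixed compact domain $\F_2$
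contributes $O(1)$. At a cusp of width $n$, the region $y>2$ splits into modes $v(y)e(\xi x)$, with
distinct nonzero $\xi\in\frac1{2n}\Z$. On such a mode the form and the norm are
\[
\int\Big(y^2|v'|^2+\big(2\pi\xi y-\tfrac\kappa2\big)^2|v|^2\Big)\frac{dy}{y^2}
\qquad\text{and}\qquad\int|v|^2\frac{dy}{y^2}.
\]
The potential exceeds $64$ for $y\ge2/|\xi|$. Cover the remaining range by dyadic intervals, and
discard the potential on them. By scale invariance each of them contributes $O(1)$. So the mode
contributes $O(\log(2/|\xi|))$ if $|\xi|<1$, and nothing otherwise. The sum over $\xi$ is $O(n)$,
and the widths add up to $\mu$. The same argument gives a finite count below any bound, so the
spectrum is discrete.

\emph{Step 2: a formula for the determinant.}
Let $u_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_j\ge0$, and put
$\beta_j=u_j^0(2)\in\A$. The Sobolev inequality for $u^0$ on $1\le y\le2$ gives
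$[u^0(2),u^0(2)]\ll\mathfrak q(u)+\|u\|^2$. By duality,
\begin{equation}\label{bessel}
\sum_j\frac{|[a,\beta_j]|^2}{\lambda_j+1}\ll[a,a]\qquad(a\in\A).
\end{equation}
Put $\lambda(s)=s(1-s)+\kappa^2/4$, and define
\[
\Lambda_sa=\frac12\sum_j\frac{[a,\beta_j]}{\lambda_j-\lambda(s)}\,\beta_j,\qquad
G(s)=\det(1-s\Lambda_s).
\]
Let $s\in[2,3]$. Then $\lambda(s)\le-7/4$, so $\Lambda_{1-s}=\Lambda_s$ is a nonnegative operator of
norm $O(1)$, and
\begin{equation}\label{Gleft}
1\le G(1-s)\le e^{O(\mu)}.
\end{equation}
The function $u=y^{\kappa/2}E_{a,\kappa}(z,s-\kappa/2)$ lies in the domain of $\mathfrak q$. It is an
eigenfunction of $-y^2\big(\partial_y^2+(\partial_x-\frac{i\kappa}{2y})^2\big)$ with eigenvalue
$\lambda(s)$. By \eqref{const},
\[
u^0(y)=y^sa+y^{1-s}\Phi(s)a,\qquad\Phi(s)=\phi_\kappa(s-\kappa/2)\,D(2s),
\]
and $|\phi_\kappa(s-\kappa/2)|\le\pi/2$. In Green's formula the terms on identified sides cancel,
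and so do those of the nonconstant modes along $y=2$. Hence
\[
(\lambda_j-\lambda(s))\langle u,u_j\rangle=\mathfrak q(u,u_j)-\lambda(s)\langle u,u_j\rangle
=[\partial_yu^0(2),\beta_j].
\]
The expansion of $u$ in the $u_j$ converges in the form norm, so
$u^0(2)=2\Lambda_s\partial_yu^0(2)$. This says that
$2^s(1-s\Lambda_s)=-2^{1-s}\big(1-(1-s)\Lambda_s\big)\Phi(s)$. Taking determinants and using
\eqref{Gleft}, we get
\begin{equation}\label{Gright}
|G(s)|\le e^{O(\mu)}\,|\det D(2s)|\qquad(2\le s\le3).
\end{equation}

\emph{Step 3: the lower bound.}
Let $\widetilde G(s)=G(s)\prod_{\lambda_j\le64}(\lambda_j-\lambda(s))$. Let $\Lambda_s'$ be the
part of $\Lambda_s$ with $\lambda_j>64$, and let $B$ be the matrix whose columns are the $\beta_j$
with $\lambda_j\le64$, written in an orthonormal basis of $\A$. Then
\[
\widetilde G(s)=\det\begin{pmatrix}1-s\Lambda_s'&sB/2\\
B^*&\operatorname{diag}(\lambda_j-\lambda(s))\end{pmatrix}.
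\]
For $|s|\le5$ we have $|\lambda(s)|<32$. By \eqref{bessel} this matrix is then holomorphic and of
norm $O(1)$, and by Step 1 it has size $O(\mu)$. So $|\widetilde G|\le e^{O(\mu)}$ on the disc. On
the other hand $|\widetilde G(-1)|\ge1$, by \eqref{Gleft}. The two constants theorem, applied in the
disc slit along $[2,3]$, gives a point $s\in[2,3]$ with $|\widetilde G(s)|\ge e^{-O(\mu)}$. At this
point $|\widetilde G(s)|\le e^{O(\mu)}|G(s)|$, by Step 1. Now \eqref{Gright} proves the proposition
with $\sigma=2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_large}]
Take the basis of $\A$ consisting of functions supported on a single cusp, with values $\pm1$
there, and let $n_1,\dots,n_h$ be the widths of these cusps. By \eqref{Dc}, the entries in the
$i$-th row of $D_c$ lie in $\frac1{n_i}\Z$, and their absolute values add up to at most $c$. Write
$\det D(s)=\sum_{m\ge1}b_mm^{-s}$. Since $\prod n_i\le2^\mu$, we obtain
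\[
b_m=0\ \text{ or }\ |b_m|\ge2^{-\mu},\qquad\sum_m|b_m|m^{-t}\le\zeta(t-1)^h\quad(t>2).
\]
Let $\sigma$ be as in Proposition~\ref{p_lower}, and let $m_0$ be the least $m$ with $b_m\ne0$. Then
$|\det D(\sigma)|\le m_0^{-1}\zeta(2)^h$, so $m_0\le e^{O(\mu)}$. For $k\ge3$,
\[
|\det D(k)|\ge2^{-\mu}m_0^{-k}-2^\mu(m_0+1)^{3-k}.
\]
As $(1+1/m_0)^{m_0}\ge2$, the right side is positive for
$k>m_0\big(2\mu+3\log_2(m_0+1)\big)$. By Theorem~\ref{thm_eis} this proves the first claim.

In the half plane $\re s\ge5/2$ we have $|\det D(s)|\le3^\mu$. At each $k\ge3$ of the chosen parity,
$\det D(s)$ vanishes to order at least $\dim\ker D(k)=\dim R_k(\Gamma)$. Dividing by the
corresponding Blaschke factors gives
\[
e^{-O(\mu)}\le|\det D(\sigma)|\le3^\mu\prod_k\Big|\frac{\sigma-k}{\sigma+k-5}\Big|^{\dim R_k(\Gamma)}.
\]
The fraction has absolute value at most $1-\frac1{k+1}$, which proves the second claim.
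\end{proof}

\subsection{An example}\label{sec5.1}

To see what is involved in the remaining weights, we use the family of characters studied by
Selberg in \cite{Se}. Let $k\ge4$ be even. Define a homomorphism $\nu:\Gamma(2)\to\Z$ by
$\nu(-1)=\nu(T^2)=0$ and $\nu\sm{1}{0}{2}{1}=1$. It depends only on the first column $(r,c)$, and
$\nu(\gamma')=-\nu(\gamma)$. The groups $\Delta_n=\nu^{-1}(n\Z)$ are normalized by $\epsilon$.

The space $\A_k(\Delta_n)$ splits under $\Gamma(2)$ according to the characters $e(\alpha\nu)$, with
$\alpha\in\frac1n\Z/\Z$. The part with $\alpha=0$ is $\A_k(\Gamma(2))$. For $\alpha\ne0$ the
character is nontrivial on the stabilizers of the cusps $0$ and $1$, so the corresponding part is a
line. By \eqref{Dc}, the operator $D(k)$ acts on this line by
\[
\vartheta_k(\alpha)=\sum_{c>0\text{ even}}c^{-k}\sum_{\substack{0<r<c\\(r,c)=1}}
\cos\big(2\pi\alpha\,\nu(r,c)\big).
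\]
Thus $R_k(\Delta_n)\ne0$ if and only if $\vartheta_k$ has a zero in $\frac1n\Z$. The function
$\vartheta_k$ is continuous on $\R$, and
\[
|2^k\vartheta_k(\alpha)-\cos2\pi\alpha|\le\zeta(k-1)-1<1,
\]
so it does vanish somewhere in $(0,1/2)$. Therefore the maps \eqref{ES} are isomorphisms for all
$\Delta_n$ if and only if all the real zeros of $\vartheta_k$ are irrational.

\section{Even weights and the period conjecture}\label{sec6}

In this section we show that the standard conjecture on the transcendence of periods settles all
even weights.

We work with Nori motives over $\ov\Q\subset\C$ with rational coefficients \cite{HM}, and we denote
a motive and its Betti realization by the same letter. The weight filtration $W$ is a filtration by
submotives, and pure motives are semisimple \cite[Ch.~10]{HM}. If $G\subset\mathrm{GL}(M)$ is the
motivic Galois group of $M$, its Lie algebra is a submotive of $\mathrm{End}(M)$. The tensor
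isomorphisms from the de Rham to the Betti realization, on the category generated by $M$, form a
$G$-torsor over $\ov\Q$. \emph{Grothendieck's period conjecture} for $M$ asserts that the comparison
isomorphism lies in no proper closed subvariety of this torsor defined over $\ov\Q$
\cite[Ch.~13]{HM}.

The Hodge filtration is defined over $\ov\Q$ in the de Rham realization. So the conjecture has the
following consequence, which is all we use. For every $\Q$-subspace $B\subset M$,
\begin{equation}\label{PC}
F^pM\cap B_\C\ne0\quad\Longrightarrow\quad gF^pM\cap B_\C\ne0\ \text{ for all }g\in G(\C).
\end{equation}

\begin{theorem}\label{thm_per}
Assume Grothendieck's period conjecture. Then $R_k(\Gamma)=0$ for every subgroup $\Gamma$ of finite
index in $\Gamma_1$ and every even $k\ge4$. If $\epsilon$ normalizes $\Gamma$, both maps \eqref{ES}
are therefore isomorphisms.
\end{theorem}

By Theorem~\ref{thm_eis} the radical can only grow on passing to a subgroup. So from now on we assume
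that $\Gamma$ is normal in $\mathrm{GL}_2(\Z)$ and contained in $\Gamma(4)$, and that $k\ge4$ is
even. All cusps are then regular, of the same width $n$. The idea is that the motivic Galois group
can add to the Petersson product an arbitrarily large form which is positive on the noncongruence
Eisenstein series.

\subsection{The motive of period polynomials}\label{sec6.1}

Let $Y_\Gamma=\Gamma\backslash\HH$, viewed as a curve over $\ov\Q$, and let $X_\Gamma$ be its
compactification. Let $\V=\mathrm{Sym}^wR^1\pi_*\Q$, with $\pi$ the universal elliptic curve. Write
$H^1=H^1(Y_\Gamma,\V)$ and $H^1_c=H^1_c(Y_\Gamma,\V)$. There are exact sequences of motives
\[
0\to\sH\to H^1\to\sE\to0,\qquad0\to W_0H^1_c\to H^1_c\to\sH\to0.
\]
Here the parabolic cohomology $\sH$ is pure of weight $k-1$, and $\sE\simeq\Q(1-k)^h$ is the space
of residues. Poincar\'e duality is a perfect pairing
$\langle\cdot,\cdot\rangle:H^1_c\times H^1\to\Q(1-k)$, which polarizes $\sH$ up to sign.

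Each $A\in\og\backslash\og_1$ gives a local parameter $q_A=e(A^{-1}z/n)$ at a cusp. The tangent vector
$\partial/\partial q_A$ is defined over $\ov\Q$, since $jq_A^n$ takes the value $1$ at the cusp. Let
$M$ be the first cohomology of $Y_\Gamma$ with coefficients in $\V$, relative to these $\mu$
tangential base points. It fits into an exact sequence
\[
0\to\bigoplus_A\Psi_A\V\to M\to H^1\to0 .
\]
Here $\Psi_A\V$ denotes the unipotent nearby cycles for an algebraic parameter tangent to $q_A$; its
weights are $0,2,\dots,2w$. The map $H^1_c\to H^1$ lifts to an inclusion $H^1_c\subset M$.

These are motives and morphisms of motives. Indeed, $M$ is the first cohomology of the fibre of
$R\Gamma(Y_\Gamma,\V)\to\bigoplus_A\Psi_A\V$. The six operations exist for Nori motivic sheaves, as do
the unipotent nearby cycles built from them \cite{IM,Te}, and the Hodge realization commutes with
these operations \cite{Tu}.

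We use the explicit description of cohomology at these base points by regularized Eichler integrals,
due to Hain \cite{Ha} and Brown \cite[\S\S4--5]{Br}. The space $M_\C$ consists of the cocycles
$\sigma:\og_1\to V_w^\Gamma$, with $\sigma(\gamma\delta)=\sigma(\delta)+\sigma(\gamma)|\delta$, and
has the obvious rational structure. The subspace $H^1_c$ is given by $\sigma(T)=0$, and $W_0H_c^1$
consists of the coboundaries $\gamma\mapsto b|(1-\gamma)$ with $b\in\A$. The residue of $\sigma$ is
the coefficient of $X^w$ in $\sigma(T)$, averaged over each cusp. This identifies both $W_0H^1_c$ and
$\sE$ with the rational functions in $\A$, and the duality between them becomes a nonzero rational
multiple of $\sum_Ab(A)a(A)$. Finally, $F^{k-1}M$ consists of the cocycles
$\sigma_f(\gamma)=\Pi_z-\Pi_{\gamma z}|\gamma$ for $f\in M_k(\Gamma)$, where $z\in\HH$ is arbitrary and
\[
\Pi_z(A)=\int_z^{i\infty}\big(f|A(t)-a_f(A)\big)(t-X)^w\,dt-a_f(A)\int_0^z(t-X)^w\,dt .
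\]

We embed $\wW$ in $M_\C$ as follows. By the period relations, $\wP\in\wW$ defines a cocycle, with
values in rational functions of $X$, by $S\mapsto\wP$ and $T\mapsto0$. With the notation
\eqref{dec}, subtract the coboundary $\gamma\mapsto P^0|(1-\gamma)$. The result takes the values $P$
at $S$ and $-P^0|(1-T)$ at $T$, so it lies in $M_\C$, and its residue is $a_{\wP}$. This embedding is
defined over $\Q$, and it sends $b|(1-S)$ to the coboundary of $b\in\A$. If $\wP=\hr_f$, then
$\sigma_f(S)=P$ by \cite[(8.4) and Prop.~8.1]{PP13}, while
\[
\sigma_f(T)(A)=a_f(A)\int_{-1}^0(t-X)^w\,dt=-P^0|(1-T)(A).
\]
Therefore
\begin{equation}\label{hodge}
F^{k-1}M=\hr(M_k(\Gamma))\subset\wW\subset M_\C .
\end{equation}

\subsection{Residues of split classes}

The two lemmas that follow are unconditional. The first is a converse to the Manin--Drinfeld
theorem. We use the unbounded denominators theorem in the following form: a modular form for a
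subgroup of finite index, whose Fourier coefficients lie in the ring of integers of a number field,
is modular for a congruence subgroup. This is \cite[Theorem~1.0.1]{CDT}, with the extension to
number fields given there.

\begin{lemma}\label{l_split}
If $\xi\in H^1$ spans a submotive isomorphic to $\Q(1-k)$, then its residue $a$ lies in $\A^c$.
\end{lemma}

\begin{proof}
Choose a number field $K$, with ring of integers $\OO$, over which $X_\Gamma$, its cusps, the action
of $\og_1/\og$, the universal curve and $\xi$ are defined. Let $t=1/j$, and let $\B$ be the integral
closure of $\OO[t]$ in $K(X_\Gamma)$. The support of $\operatorname{Spec}\B/t\B$ is the union of the
closures of the cusps. Call two cusps \emph{linked} if they lie in the same connected component.

\emph{Step 1: $a$ takes the same value at linked cusps.}
It suffices to treat two cusps whose closures meet, at a point $x_0$ of residue characteristic $p$.
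Fix a prime $\ell\ne p$. The class $\xi$ is Galois invariant in
$H^1(Y_{\Gamma,\ov\Q},\V_\ell(k-1))$. Since the geometric $H^0$ vanishes, it comes from a class in
$H^1(Y_{\Gamma,K},\V_\ell(k-1))$, again denoted by $\xi$.

Choose a resolution $\mathfrak X\to\operatorname{Spec}\B$ on which the divisor of $pt$ has strict
normal crossings \cite[Theorems 8.3.44 and 9.2.26]{Li}. The fibre over $x_0$ is connected, because
$\B$ is normal. So the two cusps are joined by a chain of components of the divisor of $t$, in which
consecutive members meet above $x_0$.

Let $Z$ be a member of the chain, with valuation $v_Z$, and let $K_Z$ be the completion of
$K(X_\Gamma)$ at $v_Z$. Over $K_Z$ the universal curve is a quadratic twist of the Tate curve with
parameter $q=t+744t^2+\cdots$. As $w$ is even, the twist does not affect $\V_\ell$, and the Tate
uniformization gives a quotient map $\V_\ell(k-1)\to\Q_\ell(1)$. Let $v_Z(\xi)\in\Q_\ell$ be the
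valuation of the resulting Kummer class in $H^1(K_Z,\Q_\ell(1))$. If $Z$ is the cusp $A\infty$, then
$v_Z(\xi)/v_Z(t)$ is $a(A)$ times a nonzero constant independent of $A$. We must therefore show that
this ratio is the same for consecutive members $Z_1,Z_2$.

Let $R$ be the completed strict henselization of $\mathfrak X$ at a common point above $x_0$, and
let $t_i$ be a local equation of $Z_i$. Both $p$ and $t$ are units in $R[1/t_1t_2]$, so $\xi$ pulls
back to this ring. Over it the universal curve is again a twist of the Tate curve. The fundamental
group acts on $\V_\ell(k-1)$ unipotently, through the Kummer character of $q$. Hence a cocycle
representing $\xi$ factors through the maximal pro-$\ell$ quotient. By Abhyankar's lemma this
quotient is $\Z_\ell^2$, generated by inertia elements $\tau_1,\tau_2$ along $Z_1,Z_2$, normalized by
the same generator of $\Z_\ell(1)$.

The element $\tau_i$ acts by $\exp(v_{Z_i}(t)\sN)$, where $\sN$ is nilpotent with a single Jordan
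block. The image of $\xi(\tau_i)$ in $\V_\ell/\sN\V_\ell\simeq\Q_\ell$ is $v_{Z_i}(\xi)$. Since
$\tau_1$ and $\tau_2$ commute, $(\tau_1-1)\xi(\tau_2)=(\tau_2-1)\xi(\tau_1)$. As $w>0$, the map
$\sN:\V_\ell/\sN\V_\ell\to\sN\V_\ell/\sN^2\V_\ell$ is bijective. Reducing the last relation modulo
$\sN^2\V_\ell$, we get $v_{Z_1}(t)\,v_{Z_2}(\xi)=v_{Z_2}(t)\,v_{Z_1}(\xi)$, as required.

\emph{Step 2: the stabilizer $\Gamma'\subset\Gamma_1$ of the component containing $\infty$ is a
congruence subgroup.}
The $t$-adic completion $\widehat\B=\B\otimes_{\OO[t]}\OO[[t]]$ is a product of rings indexed by the
connected components, and $\Gamma_1$ permutes the factors transitively. By flatness the
$\Gamma_1$-invariants of $\widehat\B$ are $\OO[[t]]$. Hence the $\Gamma'$-invariants of the factor
belonging to $\infty$ are also $\OO[[t]]=\OO[[q]]$.

The Fourier expansion at $\infty$ factors through that factor, so every $\beta\in\B^{\Gamma'}$ has
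its expansion in $\OO[[q]]$. The poles of $\beta$ lie above $j=0$. Multiplying by a power of the level
one Eisenstein series of weight $4$, we obtain a modular form with coefficients in $\OO$. By the
unbounded denominators theorem, $\beta$ is invariant under a congruence subgroup. Finitely many such
$\beta$ generate the function field of $X_{\Gamma'}$, so $\Gamma'$ contains some $\Gamma(N)$.

For $\gamma\in\Gamma(N)$, the cusp $\gamma A\infty=A(A^{-1}\gamma A)\infty$ is now linked to $A\infty$.
By Step 1 we have $a(\gamma A)=a(A)$, so $a\in\A^c$.
\end{proof}

\subsection{A positive element of the motivic Lie algebra}

Let $G$ be the motivic Galois group of $M$, and $\mathfrak g$ its Lie algebra. We produce elements of
lowest weight in $\mathfrak g$ as commutators, as is done for $1$-motives in \cite{Be}.

\begin{lemma}\label{l_pos}
There is an element $\mathsf z\in\mathfrak g_\R$ which factors as
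$M_\R\to\sE_\R\to W_0H^1_{c,\R}$, such that the induced operator $Z$ on $\A$ is self-adjoint,
nonnegative, and has kernel contained in $\A^c$.
\end{lemma}

\begin{proof}
Let $\mathfrak u=W_{1-k}\mathfrak g$. Each $x\in\mathfrak u$ acts on $H^1$ through a map
$\bar x:\sE\to\sH$, and these maps form a Hodge substructure $\bar{\mathfrak u}$ of
$\mathrm{Hom}(\sE,\sH)$. Morphisms are strict for $W$, so $\bar{\mathfrak u}$ is the Lie algebra of
the kernel of the map from the Galois group of $H^1$ to that of $\sH\oplus\sE$. This kernel is
unipotent. Its invariants in $H^1$ form the preimage of $\sE_0=\bigcap_x\ker\bar x$. The preimage is
therefore a submotive lying in the category generated by $\sH\oplus\sE$, and so it is semisimple. Thus
$\sE_0$ lifts to a submotive of $H^1$, and $\sE_0\subset\A^c$ by Lemma~\ref{l_split}.

Let $x,y\in\mathfrak u_\R$. The weights of $M$ lie between $0$ and $2k-2$, so $x$ kills $W_{k-2}M$,
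and $xy$ factors through $\sE$. The $\Psi_A\V$ have even weights and $k-1$ is odd, so
$W_{k-1}M=H^1_c+W_{k-2}M$. Let $m\in M_\R$ have residue $a$. Then $ym$ is congruent modulo $W_{k-2}$ to
an element $\eta\in H^1_{c,\R}$ lifting $\bar ya\in\sH_\R$, and $xym=x\eta$ lies in $W_0H^1_{c,\R}$.
The duality is invariant under $\mathfrak u$, so
\[
\langle xym,b\rangle=-\langle\bar ya,\bar xb\rangle\qquad(b\in\sE_\R).
\]

Let $\sC$ be the Weil operator of $\sH$. It preserves the pairing and satisfies $\sC^2=-1$, and
$\langle\cdot,\sC\,\cdot\rangle$ is a definite symmetric form on $\sH_\R$. The Weil operator of $\sE$
is trivial, so $\bar{\mathfrak u}_\R$ is stable under $\bar x\mapsto\sC\bar x$. Choose a basis $x_i$
of $\mathfrak u$ and elements $y_i\in\mathfrak u_\R$ with $\bar y_i=\sC\bar x_i$, and put
$\mathsf z=\sum_i(x_iy_i-y_ix_i)$. Then
\[
\langle\mathsf zm,b\rangle=2\sum_i\langle\bar x_ia,\sC\bar x_ib\rangle .
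\]
This is a semidefinite symmetric form on $\sE_\R$, with kernel $\sE_{0,\R}$. The left side is a nonzero
real multiple of $[Za,b]$, so either $\mathsf z$ or $-\mathsf z$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_per}]
Suppose that $R_k(\Gamma)\ne0$. By Proposition~\ref{p_rad}(b) and Corollary~\ref{c_closure}, for one
choice of sign the space $\hr(M_k(\Gamma))$ has nonzero intersection with
\[
B_\C=\{\wP\in(\wW)^\pm:\ a_{\wP}\perp\A^c\}.
\]
This subspace of $M_\C$ is defined over $\Q$. Since $k$ is even, it is isotropic for
$\{\cdot,\cdot\}$, by Theorem~\ref{thm_pp}(c).

Let $\mathsf z$ be as in Lemma~\ref{l_pos}, and let $\tau>0$. Put $t=iC_k\tau/2$, which is a real
number. As $\mathsf z^2=0$, we have $1+it\mathsf z\in G(\C)$. By \eqref{PC} and \eqref{hodge} there is
a nonzero $f\in M_k(\Gamma)$, depending on $\tau$, such that
\[
\wP=\hr_f+it\,(Za_f)|(1-S)\in B_\C .
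\]
In particular $a_f=a_{\wP}$ is orthogonal to $\A^c$. The complex conjugate of $\wP$ also lies in
$B_\C$, so parts (a) and (b) of Theorem~\ref{thm_pp} give
\[
0=\{\wP,\ov{\wP}\}=6C_k\,(f,f)-12it\,[Za_f,a_f]=6C_k\big((f,f)+\tau[Za_f,a_f]\big).
\]
On the space of forms $f$ with $a_f\perp\A^c$, the Hermitian form $[Za_f,a_f]$ is nonnegative, and it
vanishes only on cusp forms. On cusp forms $(f,f)$ is positive definite. Hence
$(f,f)+\tau[Za_f,a_f]$ is positive definite on this space for large $\tau$, a contradiction.
\end{proof}

\begin{remark}
For odd $k$ the pairing on $\sH$ is symmetric. Commutators then give alternating forms on $\sE$, and
the positivity in Lemma~\ref{l_pos} is lost. This is why we obtain no result for small odd weights.
\end{remark}

\end{document}
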